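\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\of}{\mathcal O}
\newcommand{\mU}{\mathcal U}
\newcommand{\mK}{\mathcal K}
\newcommand{\mW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\etop}{e_{\mathrm{top}}}
\newcommand{\bH}{\mathbf H}
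\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Var}{Var}

\title[Hilbert squares of degeneracy loci: the optimal range]{Hilbert squares of degeneracy loci:\\ the optimal range and the flips beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\PP^s$ be the locus where a general $n\times(n+m)$ matrix of linear forms drops rank, and let $Z$ be the zero locus defined by the same tensor in a product of three Grassmannians. Fatighenti, Meazzini, Mongardi and Ricolfi proved that $Z\cong\Hilb^2(S)$ if $S$ is smooth and $n>2s-2m-3$. For matrices of every size, we connect $Z$ to the Hilbert square of the natural resolution of $S$ by three explicit birational transformations. We show that their bound is optimal, already for rational cohomology rings. Their conjecture on Euler characteristics in the limit case holds exactly when $\dim S\le3$, and we prove the correct formula in all dimensions.
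\end{abstract}

\maketitle

\section{Introduction}
Explicit projective models of a Hilbert square $\Hilb^2(S)$ are available for rather few varieties $S$. The best known one is due to Beauville and Donagi \cite{BD}, for K3 surfaces of genus $8$. See \cite{RRS} for recent work on K3 surfaces, and \cite{HMS} for the projective plane.

This paper concerns the first degeneracy locus $S\subset\PP^s$ of a general morphism
\[
\varphi\colon\of_{\PP^s}^{\oplus n+m}\to\of_{\PP^s}(1)^{\oplus n}.
\]
It has dimension $d=s-m-1$. The coefficients of $\varphi$ form a tensor $\omega$, which is also a section of the bundle $\mU^\vee\boxtimes\mU^\vee\boxtimes\mU^\vee$ on a product of Grassmannians, with zero locus
\[
Z\subset\Gr(2,n)\times\Gr(2,s+1)\times\Gr(n+m-2,n+m).
\]
Iliev and Manivel \cite{IM} showed that $Z\cong\Hilb^2(S)$ for determinantal quartic surfaces, where $(n,s,m)=(4,3,0)$. Fatighenti, Meazzini, Mongardi and Ricolfi \cite[Theorem 6.2]{FMMR} extended this to the range
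\[
n\ge3,\qquad m+2\le s\le 2m+3,\qquad n>2s-2m-3.
\]
They expected the last bound to be optimal, and confirmed this in several cases with $n=2s-2m-3$ by computing Euler characteristics. To our knowledge, no more was known outside their range. Our first result settles the question.

\begin{thm}[Corollary \ref{cor:optimal}]\label{intro:optimal}
Let $n\ge2$, $m\ge0$, $s\ge m+2$. The schemes $Z$ and $\Hilb^2(S)$ are isomorphic if and only if $s\le2m+3$ and $n>2s-2m-3$. If $s\le 2m+3$ and $n\le2s-2m-3$, their rational cohomology rings are not isomorphic. In particular, they are then neither deformation equivalent nor homotopy equivalent.
\end{thm}

This rests on a description of $Z$ that needs neither inequality. Put $(a,b,c)=(n,s+1,n+m)$, so that $d=a+b-c-2$. The tensor $\omega$ cuts out a smooth linear section $\Gamma$ of dimension $d$ of the Segre variety $\PP^{a-1}\times\PP^{b-1}$. It is isomorphic to $S$ when $S$ is smooth, and in general it is the standard resolution of $S$. Let $F_A$ and $F_B$ be the two families of lines on $\Gamma$, let $F_C$ be the family of conics of bidegree $(1,1)$, and let $F_Q$ be the family of products of two lines contained in $\Gamma$.

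\begin{thm}[Proposition \ref{prop:existence}, Theorems \ref{thm:flips} and \ref{thm:invariants}]\label{intro:flips}
Let $a,b,c\ge2$ and $d\ge1$. The schemes $F_A$, $F_B$, $F_C$ are smooth, and they are non-empty exactly when $a<2d$, $b<2d$, $c<2d$, respectively.
\begin{enumerate}
\item The variety $Z$ is obtained from $\Hilb^2(\Gamma)$ by a standard flip over $F_A$, a standard flip over $F_B$, and the exchange of the two standard resolutions of a degeneracy locus. If $F_Q=\emptyset$, as happens whenever $b\ge2d$, the last step is a standard flip over $F_C$. These flips replace fibres $\PP^2$ with $\PP^{a-2}$, $\PP^{b-2}$, $\PP^{c-2}$, respectively.
\item One has
\[
\etop(Z)-\etop(\Hilb^2(\Gamma))=(a-4)\etop(F_A)+(b-4)\etop(F_B)+(c-4)\etop(F_C)+\tfrac{(c-4)(c-5)}2\etop(F_Q).
\]
This identity lifts to the Grothendieck ring of varieties and, for $a,b,c\ge4$, to a semiorthogonal decomposition of $\Db(Z)$.
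\end{enumerate}
\end{thm}

Additive invariants are not enough to prove Theorem \ref{intro:optimal}. If $n=4$ and $m+4\le s\le\frac32m+3$, then $Z$ is a flop of $\Hilb^2(S)$, with the same Hodge numbers and the same derived category. We separate the two varieties by showing that the rational cohomology ring of $\Gr(2,4)$ embeds in that of $Z$, but not in that of $\Hilb^2(S)$.

Theorem \ref{intro:flips} also decides \cite[Conjecture 7.6]{FMMR}.

\begin{thm}[Theorem \ref{thm:conjecture}]
Let $m\ge1$, $m+3\le s\le2m+3$ and $n=2s-2m-3$. Then
\[
\etop(\Hilb^2(S))-\etop(Z)=\frac{5-2d}{s}\binom{2s-m-2}{s-1}\binom{2s-m-3}{s-1}.
\]
\end{thm}

The conjecture has $(-1)^d$ in place of $5-2d$. It is therefore true for $d=2,3$ and false for every $d\ge4$. Finally, we remove the genericity assumption from the isomorphism.

\begin{thm}[Theorem \ref{thm:arbitrary}]\label{intro:arbitrary}
For an arbitrary tensor $\omega$, the construction of \cite{FMMR} gives an isomorphism of schemes $Z\to\Hilb^2(\Gamma)$ if and only if $\Gamma$ contains neither a line nor a conic.
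\end{thm}

The idea that special curves obstruct the isomorphism comes from \cite{FMMR}. Flipping the planes $\Hilb^2(\ell)$ attached to lines $\ell$ goes back to Galkin--Shinder \cite{GS} and Voisin \cite{Voisin} for cubic hypersurfaces; see also \cite{BFR}. Shah \cite{Shah} extended it to del Pezzo varieties, comparing birational models by means of linear spans, as we do here. For the exchange of resolutions we use Toda's Quot formula \cite{Toda}, whose analogue for Chow motives is due to Jiang \cite{Jiang}.

Section \ref{sec:setup} fixes the setting and treats the quadric surface, which is the local model for the argument. Section \ref{sec:key} contains the main construction and the proof of Theorem \ref{intro:arbitrary}. In Section \ref{sec:special} we determine when special curves exist. Theorem \ref{intro:flips} is proved in Section \ref{sec:flips}, and Theorem \ref{intro:optimal} in Section \ref{sec:optimal}. Section \ref{sec:examples} treats the conjecture and some examples. Appendix \ref{sec:appendix} contains an intersection-theoretic computation.

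\subsection*{Notation}
The ground field is $\CC$. Projective spaces and Grassmannians parametrise subspaces, and a numerical subscript on a subspace, as in $A_2\subset A$, is its dimension. Cohomology has rational coefficients, $h^i$ is the $i$-th Betti number, and isomorphisms of cohomology rings are graded. We write $\LL=[\mathbb A^1]\in K_0(\Var_\CC)$. Statement numbers in \cite{FMMR} refer to the arXiv version.

\section{Setup and a toy case}\label{sec:setup}

\subsection{Tensors and degeneracy loci}
Let $A,B,C$ be vector spaces of dimensions $a,b,c\ge2$, and let $\omega\colon A\otimes B\to C$ be a linear map. Put
\[
\Sigma=\PP(A)\times\PP(B)\subset\PP(A\otimes B),\qquad\Gamma=\Sigma\cap\PP(\ker\omega),\qquad d=a+b-c-2,
\]
where the intersection is scheme-theoretic. On $G=\Gr(2,A)\times\Gr(2,B)$, let $\mW$ be the rank $4$ bundle with fibre $A_2\otimes B_2$. The tensor restricts to
\[
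\omega_G\colon\mW\to C\otimes\of_G .
\]
We write $D_r\subset G$ for the subscheme where $\omega_G$ has rank at most $r$. We define
\[
Z=\{(A_2,B_2,C_2)\mid\omega(A_2\otimes B_2)\subset C_2\}\subset G\times\Gr(2,C)
\]
as the zero scheme of the section induced by $\omega$ of the bundle with fibre $\Hom(A_2\otimes B_2,C/C_2)$.

An $n\times(n+m)$ matrix $M$ of linear forms on $\PP^s$ gives the tensor $\omega(u\otimes v)=M_v^t\,u$, with $(a,b,c)=(n,s+1,n+m)$. Under the duality $\Gr(2,C)=\Gr(c-2,C^\vee)$, the scheme $Z$ becomes the one in the introduction. Moreover
\begin{equation}\label{eq:dictionary}
n>2s-2m-3\iff a\ge2d,\qquad\qquad s\le2m+3\iff b\ge2d.
\end{equation}
We assume $m\ge0$ only in statements that mention $S$.

We use Bertini's theorem in the following form. Suppose a vector bundle on a smooth variety is generated by a finite-dimensional space of sections. Then a general section in that space is transverse to any given smooth locally closed subvariety of the total space. In particular, its zero scheme is empty or smooth of the expected codimension. All bundles to which we apply this are generated by $\Hom(A\otimes B,C)$.

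\subsection{Standard flips}
\begin{definition}
Let $X,X'$ be smooth projective varieties. Let $F$ be smooth, projective and equidimensional, possibly disconnected or empty. A \emph{standard flip} $X\dashrightarrow X'$ \emph{of type $(k,l)$ over $F$} consists of projectivised vector bundles $P\subset X$ and $P'\subset X'$ over $F$, with fibres $\PP^k$ and $\PP^l$, and an isomorphism $\Bl_PX\cong\Bl_{P'}X'$. The latter must identify both exceptional divisors with $P\times_FP'$, compatibly with the projections. If $k=l$ we call it a \emph{standard flop}.
\end{definition}

We impose no inequality between $k$ and $l$. For $l=0$ the flip is the contraction $X=\Bl_FX'\to X'$. If $k,l\ge1$, the normal bundle of the exceptional divisor restricts to $\of(-1,-1)$ on each $\PP^k\times\PP^l$. Hence $N_{P/X}$ restricts to $\of(-1)^{\oplus l+1}$ on each fibre, as required in \cite{BFR}. Since $X\setminus P\cong X'\setminus P'$, we always have
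\begin{equation}\label{eq:flipclass}
[X']-[X]=([\PP^l]-[\PP^k])\,[F]\qquad\text{in }K_0(\Var_\CC).
\end{equation}

\subsection{Toy case: the quadric surface}
The next fact is classical; compare \cite{BR,Shah}.

\begin{lemma}\label{lem:quadric}
Let $Q\subset\PP^3$ be a smooth quadric. The span morphism $\Hilb^2(Q)\to\Gr(2,4)$ is the blow-up of the two disjoint curves that parametrise the lines on $Q$.
\end{lemma}

\begin{proof}
Let $\mK$ be the tautological bundle on $\Gr(2,4)$. Then $\Hilb^2(\PP^3)=\PP(\Sym^2\mK^\vee)$ parametrises pairs of a line and a non-zero binary quadratic form $g$ on it, up to scalars. The equation of $Q$ gives a section $f$ of the rank $3$ bundle $\Sym^2\mK^\vee$, and $\Hilb^2(Q)$ is defined by $f\wedge g=0$. The zero scheme of $f$ is the scheme of lines on $Q$. It is smooth of dimension $1$, because these lines have trivial normal bundle in $Q$. So $f$ vanishes transversally, and $f\wedge g=0$ defines the blow-up of its zero scheme.
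\end{proof}

For $(a,b,c)=(2,4,2)$ and general $\omega$, one has $\Gamma\cong\PP^1\times\PP^1$ and $Z=\Gr(2,4)$. The lemma is then an instance of Theorem \ref{intro:flips}, the two rulings being $F_A$ and $F_C$.

\section{The key construction}\label{sec:key}

\subsection{The Hilbert square of the Segre variety}
In this subsection the tensor plays no role. Consider
\[
\bH=\Hilb^2(\Sigma)\xleftarrow{\ p\ }\widetilde{\bH}\xrightarrow{\ q\ }\bT=\Gr(2,\mW).
\]
Here $\widetilde{\bH}$ is the relative Hilbert square of the family of quadrics $\PP(A_2)\times\PP(B_2)$ over $G$. It parametrises triples $(A_2,B_2,\xi)$ with $\xi\subset\PP(A_2)\times\PP(B_2)$ of length $2$. The map $p$ remembers only $\xi$, and $q$ replaces $\xi$ with its linear span $K_2\subset A_2\otimes B_2$. By taking $K_2$, all three spaces map compatibly to
\[
\GG=\Gr(2,A\otimes B).
\]

The lines on $\Sigma$ are the $\PP(A_1\otimes B_2)$ and the $\PP(A_2\otimes B_1)$. They form disjoint subvarieties
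\[
\bF_A=\PP(A)\times\Gr(2,B),\qquad\bF_B=\Gr(2,A)\times\PP(B)
\]
of $\GG$. The reduced preimages of $\bF_A$ in $\bH$ and $\bT$ are
\[
\bP_A=\PP(A)\times\Hilb^2(\PP(B)),\qquad\bP'_A=\Fl(1,2,A)\times\Gr(2,B).
\]
They are a $\PP^2$-bundle and a $\PP^{a-2}$-bundle over $\bF_A$. Define $\bP_B$ and $\bP_B'$ symmetrically.

\begin{proposition}\label{prop:universal}
The morphism $p$ is the blow-up of $\bP_A\sqcup\bP_B$, and $q$ is the blow-up of $\bP'_A\sqcup\bP'_B$. In both cases the exceptional divisors are $\bP_A\times_{\bF_A}\bP'_A$ and $\bP_B\times_{\bF_B}\bP'_B$.
\end{proposition}

\begin{proof}
The statement on $q$ is Lemma \ref{lem:quadric}, applied over open sets of $G$ on which both tautological bundles are trivial.

For $p$, let $\xi_0\in\bH$. At least one of the two projections of $\Sigma$ embeds $\xi_0$, and by symmetry we may assume it is the projection to $\PP(B)$. Choose affine charts with coordinates $x_1,\dots,x_{a-1}$ on $\PP(A)$ and $y_1,\dots,y_{b-1}$ on $\PP(B)$, such that their product contains $\xi_0$ and $y_1$ embeds $\xi_0$ in $\mathbb A^1$. The subschemes $\xi$ with these two properties form an open subset of $\bH$. It is an affine space, whose coordinates are the coefficients of the equations
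\[
y_1^2=\lambda y_1+\mu,\qquad x_i=u_i+v_iy_1\quad(i\ge1),\qquad y_j=u_j'+v_j'y_1\quad(j\ge2).
\]
This chart misses $\bP_B$ and meets $\bP_A$ in $\{v=0\}$.

Over this chart, $\PP(B_2)$ must be the span of the projection of $\xi$. Since $1,y_1$ is a basis of $\of_\xi$, the condition $\xi\subset\PP(A_2)\times\PP(B)$ says that $A_2$ contains the vectors $(1,u)$ and $(0,v)$. Both statements hold in families. The subspaces $A_2$ containing $(1,u)$ are the $\langle(1,u),(0,z)\rangle$ with $[z]\in\PP^{a-2}$. Such a subspace contains $(0,v)$ if and only if $v_iz_j=v_jz_i$ for all $i,j$. These are the equations of the blow-up of $\{v=0\}$.

Finally, $p^{-1}(\bP_A)$ and $q^{-1}(\bP'_A)$ are smooth divisors with the same points. A point of either is a line $\PP(A_1\otimes B_2)$, together with independent choices of $\xi$ on that line and of $A_2\supset A_1$. This is the stated fibre product.
\end{proof}

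\subsection{Cutting with the tensor}
Let $\mK$ be the tautological bundle on $\GG$. The tensor defines a section of $\mK^\vee\otimes C$, which we pull back to each space above. We denote the zero schemes by the corresponding light letters:
\[
H,\quad\widetilde H,\quad T,\quad F_A,\quad P_A,\quad P_A',\quad F_B,\quad P_B,\quad P_B'.
\]
By construction, $p^{-1}(H)=\widetilde H=q^{-1}(T)$ as schemes. A family of subschemes $\xi\subset\Sigma$ lies in $\Gamma$ if and only if the linear equations of $\Gamma$ vanish on its span. Therefore
\[
H=\Hilb^2(\Gamma).
\]

For $j=2,3,4$, let $T_j\subset\Gr(j,\mW)$ be the zero scheme of the map from the tautological bundle to $C$. Its points are the triples $(A_2,B_2,K_j)$ with $K_j\subset(A_2\otimes B_2)\cap\ker\omega$. Thus $T_2=T$, and we put
\[
F_C=T_3,\qquad F_Q=T_4=D_0.
\]
These parametrise the plane sections of the quadrics $\PP(A_2)\times\PP(B_2)$ that lie on $\Gamma$, and the whole quadrics that lie on $\Gamma$.

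\begin{theorem}\label{thm:arbitrary}
Let $\omega$ be arbitrary. The rule
\[
\vartheta(A_2,B_2,C_2)=\Gamma\cap(\PP(A_2)\times\PP(B_2))
\]
defines an isomorphism of schemes $Z\to\Hilb^2(\Gamma)$ if and only if $\Gamma\subset\PP(A\otimes B)$ contains neither a line nor a conic.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ contains no line and no conic. Then $F_A=F_B=\emptyset$, so $H$ and $T$ miss the centres of the blow-ups $p$ and $q$. Hence $H\cong\widetilde H\cong T$.

Also $F_C=\emptyset$, so $\omega_G$ has rank at least $2$ everywhere. Locally on $G$ we can therefore write
\[
\omega_G=\mathrm{id}\oplus\omega'\colon\of^2\oplus\of^2\to\of^2\oplus\of^{c-2},
\]
and $D_2$ is defined by $\omega'=0$. After any base change, a rank $2$ subbundle killed by $\omega_G$ lies in the second summand of the source, and so equals it. Likewise, a rank $2$ subbundle containing the image of $\omega_G$ equals the first summand of the target. Each exists if and only if $\omega'=0$. Thus $T\cong D_2\cong Z$. The resulting isomorphism $Z\cong H$ intersects $\PP(A_2)\times\PP(B_2)$ with the line $\PP(\ker\omega|_{A_2\otimes B_2})$, so it is $\vartheta$.

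Conversely, suppose that $\Gamma$ contains a line or a conic. A singular conic contains a line. A smooth conic of bidegree $(2,0)$ or $(0,2)$ spans a plane in $\Sigma$, which then lies in $\Gamma$. So $\Gamma$ contains a line or a smooth conic of bidegree $(1,1)$. This curve lies in some $\PP(A_2)\times\PP(B_2)$, and $\omega$ has rank at most $2$ on $A_2\otimes B_2$. There is thus a point $(A_2,B_2,C_2)\in Z$ at which the rule gives a scheme of positive dimension.
\end{proof}

\section{Existence of special lines and conics}\label{sec:special}
From now on, unless stated otherwise, $\omega$ is general and $d\ge1$. Then $\Gamma$ is smooth and connected of dimension $d$, so $H$ is smooth and irreducible of dimension $2d$.

\begin{proposition}\label{prop:existence}
The schemes $F_A$, $F_B$, $F_C$ are smooth of pure dimensions
\[
2d-a-1,\qquad2d-b-1,\qquad2d-c-1,
\]
and each is non-empty if and only if the corresponding number is non-negative. The scheme $F_Q$ is empty or smooth of pure dimension $2d-2c-4$. It is empty if $b\ge2d$.
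\end{proposition}

\begin{proof}
The schemes $F_A$, $F_C$, $F_Q$ are zero schemes of sections of bundles of ranks $2c$, $3c$, $4c$, on smooth varieties of dimensions $a+2b-5$, $2a+2b-5$, $2a+2b-8$. The case of $F_B$ is symmetric to that of $F_A$. Bertini's theorem gives smoothness, the dimensions, and emptiness when these are negative. If $b\ge2d$, then $c=a+b-d-2\ge d$, so $F_Q=\emptyset$. It remains to prove non-emptiness.

\emph{Lines.} Assume $a\le2d-1$. In $\Hom(B,C)$, the maps with kernel of dimension at least $2$ form a closed cone. Its codimension is $2\max(c-b+2,0)=2\max(a-d,0)\le a-1$. Its preimage under the linear map $A\to\Hom(B,C)$ contains $0$, hence has positive dimension. So $F_A\ne\emptyset$.

\emph{Conics.} Assume $c\le2d-1$. The tensors with $F_C\neq\emptyset$ form a Zariski closed subset of $\Hom(A\otimes B,C)$. It suffices to find one tensor for which the section defining $F_C$ has a zero with surjective derivative. Indeed, by the implicit function theorem the closed subset then contains a Euclidean open set, and so is the whole space.

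Write $A=U\oplus A'$ and $B=U\oplus B'$ with $\dim U=2$. Consider the point $(U,U,\Sym^2U)$ of $\Gr(3,\mW)$. Take $\omega$ to vanish on $\Sym^2U$ and to map $\bigwedge^2U$ onto a line $C_1\subset C$. A tangent vector at our point is a triple
\[
(f,g,h)\in\Hom(U,A')\oplus\Hom(U,B')\oplus\Hom(\Sym^2U,\textstyle\bigwedge^2U).
\]
The derivative of the section sends it to the $C$-valued quadratic form
\[
u\mapsto\omega(f(u)\otimes u)+\omega(u\otimes g(u))+\omega(h(u\otimes u)).
\]
The last term gives all quadratic forms with values in $C_1$. Modulo $C_1$, the restriction of $\omega$ to $(A'\otimes U)\oplus(U\otimes B')$ is a $(c-1)\times(a+b-4)$ matrix $\Lambda$ of linear forms on $U$, which we are free to choose. We need $\Lambda$ to map columns of linear forms onto columns of quadratic forms.

Let $u_0,u_1$ be coordinates on $U$. Both matrices
\[
\begin{pmatrix}u_0&u_1&0\\0&u_0&u_1\end{pmatrix},\qquad\begin{pmatrix}u_0&u_1\end{pmatrix}
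\]
have this property. This is clear for the second. The first gives a map between spaces of dimension $6$, which is injective: the middle entry of a column in its kernel is divisible by both $u_0$ and $u_1$, hence zero. Take $\Lambda$ block diagonal, with $\lfloor(c-1)/2\rfloor$ blocks of the first kind and one of the second if $c-1$ is odd, and add zero columns. This requires $\lceil3(c-1)/2\rceil$ columns. We have $a+b-4=c+d-2$ of them, and $2(c+d-2)\ge3(c-1)$ is exactly our assumption.
\end{proof}

\begin{remark}
When $b\ge2d$, the lines in $F_A$ and the smooth conics in $F_C$ project to the lines of types $\boldsymbol b$ and $\boldsymbol d$ in \cite{FMMR}. The condition for $F_C\neq\emptyset$ reads $n\le2s-3m-3$; compare \cite[Theorem 5.3]{FMMR}.
\end{remark}

\begin{corollary}\label{cor:S}
Let $m\ge0$. If $s\le2m+3$, the projection $\Gamma\to S$ is an isomorphism. If $s>2m+3$, then $S$ and $\Hilb^2(S)$ are singular.
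\end{corollary}

\begin{proof}
The matrix $M$ has rank at most $n-2$ at some point if and only if $F_B\ne\emptyset$, that is, if and only if $s>2m+3$. If there is no such point, then locally $M^t=\mathrm{id}_{n-1}\oplus\sigma$ for a column $\sigma$, and both $S$ and $\Gamma$ are the zero scheme of $\sigma$.

If $v$ is such a point, all maximal minors vanish to order at least $2$ at $v$. The tangent space of $S$ at $v$ then has dimension $s>d$, so $v$ is a singular point. For $v'\in S\setminus\{v\}$, the scheme $\Hilb^2(S)$ at $\{v,v'\}$ is \'etale locally isomorphic to $S\times S$ at $(v,v')$, so it is singular too.
\end{proof}

\section{Flips of Hilbert squares}\label{sec:flips}

\subsection{The factorisation}
\begin{theorem}\label{thm:flips}
Let $a,b,c\ge2$ and $d\ge1$. There is a chain of birational maps
\[
\Hilb^2(\Gamma)=H\dashrightarrow H'\dashrightarrow T\dashrightarrow Z
\]
between smooth irreducible projective varieties of dimension $2d$, with the following properties.
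\begin{enumerate}
\item The first map is a standard flip of type $(2,a-2)$ over $F_A$.
\item The second map is a standard flip of type $(2,b-2)$ over $F_B$.
\item The third map is induced by the projections $T\to D_2\leftarrow Z$, which are isomorphisms over $D_2\setminus D_1$. If $F_Q=\emptyset$, it is a standard flip of type $(2,c-2)$ over $F_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the common blow-up.} By Bertini's theorem, each of $H$, $T$, $P_A$, $P_A'$, $P_B$, $P_B'$ is empty or smooth of codimension $2c$ in its bold counterpart. Hence $H$ and $T$ are transverse to the centres of $p$ and $q$. The preimage under a blow-up of a smooth subvariety transverse to the centre is its blow-up along the intersection. So Proposition \ref{prop:universal} gives
\[
\Bl_{P_A\sqcup P_B}H=\widetilde H=\Bl_{P_A'\sqcup P_B'}T,
\]
with exceptional divisors $P_A\times_{F_A}P_A'$ and $P_B\times_{F_B}P_B'$. In particular, $T$ is irreducible of dimension $2d$.

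\emph{Step 2: separating the two flips.} The closed subsets $F_A,F_B\subset\GG$ are disjoint, and $H\cong T$ over the complement of their union. Let $H'$ be obtained by gluing $H|_{\GG\setminus F_A}$ and $T|_{\GG\setminus F_B}$. It is smooth, and proper over $\GG$. The maps $p$ and $q$ glue to a proper birational morphism $\rho\colon\widetilde H\to H'$. By Step 1, statements (1) and (2) hold once we know that $H'$ is projective.

Consider the morphism
\[
\widetilde H\to\GG\times\Gr(2,A)\times\Sym^2\PP(A)
\]
which records the span of $\xi$, the subspace $A_2$, and the push-forward of the cycle of $\xi$. Over $F_A$ it forgets exactly the choice of $\xi$ on the line. Over $F_B$ it forgets exactly $B_2$. Elsewhere it is injective. It thus has the same fibres as $\rho$. As $\rho_*\of_{\widetilde H}=\of_{H'}$, it descends to an injective morphism on $H'$. This morphism is proper, hence finite, so $H'$ is projective.

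\emph{Step 3: the two resolutions.} By Bertini's theorem, $Z$ is smooth of pure dimension $2d$. The local computation in the proof of Theorem \ref{thm:arbitrary} shows that $T$ and $Z$ map isomorphically to $D_2$ over $D_2\setminus D_1$. Their other fibres, and those of $F_C\to G$, are as follows:
\begin{equation}\label{eq:fibres}
\begin{array}{c|ccc}
 & T & Z & F_C\\ \hline
D_1\setminus D_0 & \PP^2 & \PP^{c-2} & \text{point}\\
D_0=F_Q & \Gr(2,4) & \Gr(2,c) & \PP^3
\end{array}
\end{equation}
By Proposition \ref{prop:existence}, the preimage of $D_1$ has dimension at most $2d-c+1$ in $T$, and at most $2d-3$ in $Z$. Both numbers are less than $2d$. So $Z$ is irreducible and birational to $T$.

Assume now that $F_Q=\emptyset$. Then $\omega_G$ has constant rank $1$ on $D_1$, and $F_C\cong D_1$. The preimages of $D_1$ in $T$ and $Z$ are the projective bundles $\Gr(2,\ker(\omega_G|_{D_1}))$ and $\PP(\coker(\omega_G|_{D_1}))$. Near a point of $D_1$, write $\omega_G=\mathrm{id}_1\oplus\omega'$. Since $\omega_G$ is transverse to the locus of rank $1$ maps, $\omega'$ is a smooth morphism from a neighbourhood of that point to $\Hom(\CC^3,\CC^{c-1})$. Over this neighbourhood, $T$ and $Z$ are the pull-backs of
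\begin{align*}
\{(\phi,K_2)\mid\phi(K_2)=0\}&=\mathrm{Tot}\bigl(\of_{\PP^2}(-1)^{\oplus c-1}\bigr),\\
\{(\phi,C_1)\mid\operatorname{im}\phi\subset C_1\}&=\mathrm{Tot}\bigl(\of_{\PP^{c-2}}(-1)^{\oplus3}\bigr).
\end{align*}
The fibre product of these two spaces over $\Hom(\CC^3,\CC^{c-1})$ is the total space of $\of(-1,-1)$ on $\PP^2\times\PP^{c-2}$. This is the blow-up of either space along its zero section. Blow-ups commute with smooth base change. Hence $T\times_GZ$ is the blow-up of both $T$ and $Z$ along the preimages of $D_1$, with the required exceptional divisor.
\end{proof}

\subsection{Motivic classes and derived categories}
For $x\ge2$ put $\epsilon_x=[\PP^{x-2}]-[\PP^2]$. Put also $\gamma_c=[\Gr(2,c)]-[\Gr(2,4)]-\epsilon_c[\PP^3]$. Explicitly,
\begin{equation}\label{eq:coefficients}
\epsilon_x=\begin{cases}-\LL-\LL^2&x=2,\\-\LL^2&x=3,\\0&x=4,\\\LL^3+\dots+\LL^{x-2}&x\ge5,\end{cases}
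\qquad
\gamma_c=\begin{cases}\LL^3+\LL^4+\LL^5&c=2,\\\LL^5&c=3,\\0&c=4,5,\\\LL^8[\Gr(2,c-4)]&c\ge6.\end{cases}
\end{equation}
For $c\ge5$, the formula for $\gamma_c$ is the $q$-Vandermonde identity
\[
[\Gr(2,c)]=[\Gr(2,4)]+\LL^3[\PP^3][\PP^{c-5}]+\LL^8[\Gr(2,c-4)].
\]

For derived categories we use two known results.
\begin{itemize}
\item[(i)] For a standard flip $X\dashrightarrow X'$ of type $(k,l)$ over $F$ with $1\le k\le l$, the category $\Db(X')$ has a semiorthogonal decomposition into $\Db(X)$ and $l-k$ copies of $\Db(F)$. See \cite[Theorem 1 and Theorem A]{BFR}, which build on \cite{BO}.
\item[(ii)] Let $\phi\colon\mathcal E\to\mathcal F$ be a map of vector bundles on a smooth quasi-projective variety, with $\delta=\operatorname{rk}\mathcal F-\operatorname{rk}\mathcal E\ge0$. Write $\Quot_r$ for the derived scheme of locally free quotients of rank $r$. Then $\Db(\Quot_r(\coker\phi))$ has a semiorthogonal decomposition into $\binom\delta i$ copies of $\Db(\Quot_{r-i}(\coker\phi^\vee))$, for $0\le i\le\min(r,\delta)$ \cite[Theorem 1.1]{Toda}. These Quot schemes are derived zero loci in Grassmann bundles, so they are classical when they are empty or have the expected dimension.
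\end{itemize}

\begin{theorem}\label{thm:invariants}
Let $a,b,c\ge2$ and $d\ge1$. In $K_0(\Var_\CC)$ one has
\begin{equation}\label{eq:motivic}
[Z]-[\Hilb^2(\Gamma)]=\epsilon_a[F_A]+\epsilon_b[F_B]+\epsilon_c[F_C]+\gamma_c[F_Q].
\end{equation}
If $a,b,c\ge4$, then $\Db(Z)$ has a semiorthogonal decomposition whose components are $\Db(\Hilb^2(\Gamma))$, together with $a-4$ copies of $\Db(F_A)$, $b-4$ copies of $\Db(F_B)$, $c-4$ copies of $\Db(F_C)$ and $\binom{c-4}2$ copies of $\Db(F_Q)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:flips} and \eqref{eq:flipclass}, we have $[T]-[H]=\epsilon_a[F_A]+\epsilon_b[F_B]$. The fibrations in \eqref{eq:fibres} are Grassmann bundles of vector bundles, so they are Zariski locally trivial. Hence
\[
[Z]-[T]=\epsilon_c[D_1\setminus D_0]+([\Gr(2,c)]-[\Gr(2,4)])[F_Q],\qquad[F_C]=[D_1\setminus D_0]+[\PP^3][F_Q].
\]
Eliminating $[D_1\setminus D_0]$ gives \eqref{eq:motivic}.

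Let $a,b,c\ge4$. We have $Z=\Quot_{c-2}(\coker\omega_G)$. The scheme $\Quot_j(\coker\omega_G^\vee)$ is $T_j$ for $j=2,3,4$, and is empty for $j\ge5$. All these are empty or of the expected dimension. By (ii) with $\delta=c-4$, the category $\Db(Z)$ decomposes into $\binom{c-4}{j-2}$ copies of $\Db(T_j)$ for $j=2,3,4$. Finally, we decompose $\Db(T_2)$ by applying (i) to the first two flips.
\end{proof}

Taking Euler characteristics in \eqref{eq:motivic} gives the formula in Theorem \ref{intro:flips}.

\section{Optimality of the bound}\label{sec:optimal}
Exchanging $A$ and $B$ changes neither $Z$ nor $\Gamma$, so we may assume $a\le b$ when comparing $Z$ with $H$.

\subsection{Betti numbers}
\begin{proposition}\label{prop:betti}
Assume $a\le b$ and $a<2d$. Then $Z$ and $H$ have the same Betti numbers if and only if
\begin{equation}\label{eq:flop}
a=4,\qquad d\ge3,\qquad b\ge3d-2.
\end{equation}
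In that case they are related by one standard flop, $[Z]=[H]$, and $\Db(Z)\simeq\Db(H)$.
\end{proposition}

\begin{proof}
Call one of $a,b,c$ \emph{small} if it is less than $2d$. By Proposition \ref{prop:existence}, this means that the corresponding scheme $F_A$, $F_B$ or $F_C$ is non-empty. Apply the virtual Poincar\'e polynomial to \eqref{eq:motivic}. It sends $\LL$ to $t^2$ and a smooth projective scheme to $\sum h^it^i$. We read off the coefficients using \eqref{eq:coefficients}.

Suppose that some small number is $2$ or $3$. Each such number contributes negatively to the coefficient of $t^4$, and all other terms are divisible by $t^6$. So $h^4(Z)<h^4(H)$.

Suppose that all small numbers are at least $4$, and that one is at least $5$. Then all terms have non-negative coefficients, and one contributes positively to $t^6$. So $h^6(Z)>h^6(H)$.

In the remaining case all small numbers equal $4$. Then $a=4$, $d\ge3$ and $c=b+2-d$. If $b=4$, then $c\le3$ is small, a contradiction. So $b\ge2d$, and $c\ge d+2\ge5$. Therefore $c$ is not small, which means $b\ge3d-2$.

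Conversely, \eqref{eq:flop} implies $b,c\ge2d$, so $F_B=F_C=F_Q=\emptyset$. The assertions follow from Theorems \ref{thm:flips} and \ref{thm:invariants}.
\end{proof}

\subsection{The cup product in the case of a flop}
\begin{proposition}\label{prop:ring}
Assume \eqref{eq:flop}. The conditions
\begin{equation}\label{eq:relations}
xw=0,\qquad w^2=x^4\neq0,\qquad\deg x=2,\quad\deg w=4,
\end{equation}
have a solution in $\HH^*(Z)$, but none in $\HH^*(H)$.
\end{proposition}

\begin{proof}
On $\Gr(2,A)=\Gr(2,4)$, the Schubert classes $x=\sigma_1$ and $w=\sigma_2-\sigma_{1,1}$ satisfy \eqref{eq:relations}, both $w^2$ and $x^4$ being twice the class of a point. For every $A_2$, the linear section $\Gamma\cap(\PP(A_2)\times\PP(B))$ has dimension at least $b-c=d-2\ge1$. Two distinct points of it lie in some $\PP(A_2)\times\PP(B_2)$, and then $(A_2,B_2)\in D_2$. So $Z\to\Gr(2,A)$ is surjective, and pull-back is injective on cohomology. This gives a solution on $Z$.

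Now suppose that $(x,w)$ is a solution on $H$. Let $Y$ be the blow-up of $\Gamma\times\Gamma$ along the diagonal $\Delta$, with exceptional divisor $E=\PP(T_\Gamma)$ of class $e$. The ring $\HH^*(H)$ is the subring of $\HH^*(Y)$ fixed by the exchange of the factors. For $\theta\in\HH^*(\Gamma)$, write $\theta_1,\theta_2$ for its two pull-backs, and write $\theta e^j$ for $\theta_1e^j=\theta_2e^j$ when $j\ge1$. By the blow-up formula,
\begin{equation}\label{eq:blowup}
\HH^*(Y)=\HH^*(\Gamma\times\Gamma)\oplus\HH^*(\Gamma)e\oplus\dots\oplus\HH^*(\Gamma)e^{d-1},
\end{equation}
where each summand after the first is a copy of $\HH^*(\Gamma)$. Thus
\[
x=L_1+L_2+te,\qquad w=w_0+Ne+\mu e^2,
\]
with $L,N\in\HH^2(\Gamma)$, with $t,\mu\in\QQ$, and with $w_0\in\HH^4(\Gamma\times\Gamma)$ symmetric. The facts on $\HH^*(\Gamma)$ that we need are proved in Lemma \ref{lem:gamma}.

\emph{Step 1: reduction to $w=w_0$.} Expanding $xw=0$ gives
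\[
(L_1+L_2)w_0+(2LN+t\,w_0|_\Delta)\,e+(2\mu L+tN)\,e^2+t\mu\,e^3=0 .
\]
We claim that $t\mu=0$. For $d\ge4$ this follows from \eqref{eq:blowup}. For $d=3$, pushing forward to $\Gamma\times\Gamma$ gives $(L_1+L_2)w_0+t\mu[\Delta]=0$. The first term has no K\"unneth component in $\HH^3\otimes\HH^3$, because $\HH^1(\Gamma)=0$. The class $[\Delta]$ has one, because $\HH^3(\Gamma)\ne0$. This proves the claim.

By \eqref{eq:blowup}, the other three coefficients now vanish separately. If $t\neq0$, we get $\mu=0$ and then $N=0$. If $t=0$, then $L\ne0$, so $\mu=0$ and $LN=0$; hence $N=0$ by Lemma \ref{lem:gamma}(2). In either case
\begin{equation}\label{eq:reduced}
w=w_0,\qquad(L_1+L_2)w_0=0,\qquad t\,w_0|_\Delta=0.
\end{equation}

\emph{Step 2: the case $L=0$.} Here $t\ne0$, so $w|_E=0$ by \eqref{eq:reduced}. From $x^4=w^2$ we get $\zeta^4=0$, where $\zeta=-e|_E$ is the relative hyperplane class. The push-forward of $\zeta^{d-1+i}$ to $\Gamma$ is the codimension $i$ part of $\mathrm c(T_\Gamma)^{-1}$. For $d\ge5$ we obtain $1=0$. For $d=4$ we obtain $\mathrm c_1(\Gamma)=0$, and for $d=3$ we obtain $\mathrm c_1(\Gamma)^2=\mathrm c_2(\Gamma)$. These contradict Lemma \ref{lem:gamma}.

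\emph{Step 3: the case $L\ne0$.} As $\HH^1(\Gamma)=0$, we can write $w_0=R_1+R_2+\Theta$, with $R\in\HH^4(\Gamma)$ and with $\Theta\in\HH^2(\Gamma)\otimes\HH^2(\Gamma)$ symmetric. Complete $L$ to a basis $L,L'$ of $\HH^2(\Gamma)$, and write $\Theta=\eta\otimes L+\eta'\otimes L'$. The components of $(L_1+L_2)w_0=0$ in $\HH^4\otimes\HH^2$ and in $\HH^6\otimes\HH^0$ give
\[
L\eta'=0,\qquad R+L\eta=0,\qquad LR=0.
\]
By Lemma \ref{lem:gamma}(2), $\eta'=0$. By symmetry of $\Theta$, we have $\eta=-\lambda L$ for some $\lambda\in\QQ$. Hence $R=\lambda L^2$ and
\[
w=\lambda(L_1^2-L_1L_2+L_2^2),\qquad\lambda L^3=0.
\]
Since $w\ne0$, we have $\lambda\neq0$ and $L^3=0$. Moreover $w_0|_\Delta=\lambda L^2$ is non-zero by Lemma \ref{lem:gamma}(2), so $t=0$ by \eqref{eq:reduced}. It follows that
\[
w^2=3\lambda^2L_1^2L_2^2,\qquad x^4=6L_1^2L_2^2 .
\]
Now \eqref{eq:relations} forces $\lambda^2=2$, which is impossible in $\QQ$.
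\end{proof}

\subsection{Conclusions}
\begin{theorem}\label{thm:optimal}
Let $a,b,c\ge2$ and $d\ge1$, and let $\omega$ be general. The following are equivalent:
\begin{enumerate}
\item $\min(a,b)\ge2d$;
\item $\vartheta$ defines an isomorphism $Z\to\Hilb^2(\Gamma)$;
\item $Z$ and $\Hilb^2(\Gamma)$ are isomorphic;
\item $Z$ and $\Hilb^2(\Gamma)$ have isomorphic rational cohomology rings.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). If $d\ge2$, then $c=a+b-d-2\ge3d-2\ge2d$. If $d=1$, then $c\ge2=2d$. So $F_A=F_B=F_C=\emptyset$ by Proposition \ref{prop:existence}. As seen in the proof of Theorem \ref{thm:arbitrary}, this means that $\Gamma$ contains no line and no conic, and that theorem gives (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. If (1) fails, then so does (4), by Propositions \ref{prop:betti} and \ref{prop:ring}.
\end{proof}

\begin{corollary}\label{cor:optimal}
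Let $n\ge2$, $m\ge0$ and $s\ge m+2$. Then $Z\cong\Hilb^2(S)$ if and only if $s\le2m+3$ and $n>2s-2m-3$. If $s\le2m+3$ and $n\le2s-2m-3$, the rings $\HH^*(Z)$ and $\HH^*(\Hilb^2(S))$ are not isomorphic.
\end{corollary}

\begin{proof}
If $s>2m+3$, then $\Hilb^2(S)$ is singular by Corollary \ref{cor:S}, while $Z$ is smooth. Otherwise $S\cong\Gamma$, and we apply Theorem \ref{thm:optimal} together with \eqref{eq:dictionary}.
\end{proof}

\section{The limit case and geometric examples}\label{sec:examples}

\begin{theorem}\label{thm:conjecture}
Let $m\ge1$, $m+3\le s\le2m+3$ and $n=2s-2m-3$. Put
\[
\nu=\frac1s\binom{2s-m-2}{s-1}\binom{2s-m-3}{s-1}.
\]
Then $Z$ is obtained from $\Hilb^2(S)$ by a standard flip that replaces $\nu$ disjoint planes with $\nu$ copies of $\PP^{n-2}$. In particular,
\[
[Z]-[\Hilb^2(S)]=\nu\,([\PP^{n-2}]-[\PP^2]),\qquad\etop(\Hilb^2(S))-\etop(Z)=(5-2d)\,\nu.
\]
\end{theorem}

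\begin{proof}
We have $a=2d-1$, $b\ge2d$ and $c=a+m\ge2d$. So $S\cong\Gamma$, the schemes $F_B,F_C,F_Q$ are empty, and $F_A$ is finite and reduced. As in \cite[Example 7.5]{FMMR}, the points of $F_A$ correspond to the points where the general linear space $\PP(A)\subset\PP(\Hom(B,C))$ meets the variety of maps of rank at most $b-2$. This variety has codimension $a-1$. By Giambelli's formula \cite[Example 14.4.14]{Fulton}, its degree is
\[
\prod_{i=0}^1\frac{(c+i)!\,i!}{(b-2+i)!\,(c-b+2+i)!}=\frac1s\binom{c+1}{s-1}\binom c{s-1}=\nu .
\]
The result follows from Theorem \ref{thm:flips} and \eqref{eq:flipclass}, since $\etop(\PP^2)-\etop(\PP^{n-2})=4-n=5-2d$.
\end{proof}

\begin{example}[The first counterexample]
For $(n,s,m)=(7,7,2)$, the locus $S\subset\PP^7$ is a fourfold and $\nu=2520$. We get $[Z]-[\Hilb^2(S)]=2520\,(\LL^3+\LL^4+\LL^5)$. Thus $\etop(\Hilb^2(S))-\etop(Z)=-7560$, whereas \cite[Conjecture 7.6]{FMMR} predicts $2520$.
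\end{example}

\begin{example}[Known discrepancies]
Formula \eqref{eq:motivic} recovers the differences computed in \cite[\S7]{FMMR}.
\begin{itemize}
\item For the Bordiga surface, $(n,s,m)=(3,4,1)$, it gives $[Z]-[H]=-10\,\LL^2$. This matches $h^{2,2}(Z)=68$ and $h^{2,2}(H)=78$.
\item For the threefold with $(n,s,m)=(5,5,1)$, it gives $[Z]-[H]=105\,\LL^3$. This matches $\etop(Z)=46158$ and $\etop(H)=46053$.
\item For the cubic surface, $(n,s,m)=(3,3,0)$, the schemes $F_A$ and $F_C$ have $6$ and $15$ points. So $21$ planes are flipped to lines, and $[Z]-[H]=-21\,\LL^2$.
\end{itemize}
\end{example}

\begin{example}[White threefolds]
Let $n=4$ and $s=m+4$ with $m\ge2$, as in \cite[Example 7.4]{FMMR}. Then $S$ is a smooth threefold, $F_A$ is a curve, and \eqref{eq:flop} holds. The sixfolds $Z$ and $\Hilb^2(S)$ differ by the flop of a $\PP^2$-bundle over $F_A$. They are derived equivalent and have the same class in $K_0(\Var_\CC)$, hence the same Hodge numbers. By Proposition \ref{prop:ring} they are not homotopy equivalent.
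\end{example}

\appendix
\section{Cohomology of the linear section for \texorpdfstring{$a=4$}{a=4}}\label{sec:appendix}
Let $\alpha,\beta\in\HH^2(\Gamma)$ be the pull-backs of the hyperplane classes of $\PP(A)$ and $\PP(B)$.

\begin{lemma}\label{lem:gamma}
Assume $a=4$, $d\ge3$ and $b\ge3d-2$.
\begin{enumerate}
\item One has $\HH^1(\Gamma)=0$, $\HH^2(\Gamma)=\QQ\alpha\oplus\QQ\beta$ and $\mathrm c_1(\Gamma)\ne0$.
\item The product of two non-zero classes in $\HH^2(\Gamma)$ is non-zero.
\item If $d=3$, then $\mathrm c_1(\Gamma)^2\ne\mathrm c_2(\Gamma)$ and $\HH^3(\Gamma)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lefschetz hyperplane theorem, $\HH^i(\Sigma)\to\HH^i(\Gamma)$ is bijective for $i<d$ and injective for $i=d$. Moreover
\begin{equation}\label{eq:chern}
\mathrm c(T_\Gamma)=(1+\alpha)^4(1+\beta)^b(1+\alpha+\beta)^{-c},
\end{equation}
so $\mathrm c_1(\Gamma)=(4-c)\alpha+(d-2)\beta$. This proves (1). It also proves (2) for $d\ge4$, since $\HH^4(\Sigma)=\Sym^2\HH^2(\Sigma)$.

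Let $d=3$, so that $b=c+1$ and $c\ge6$. Multiplying by $(\alpha+\beta)^c$ on $\PP^3\times\PP^c$ gives the intersection numbers on $\Gamma$:
\[
\alpha^3=1,\qquad\alpha^2\beta=c,\qquad\alpha\beta^2=\binom c2,\qquad\beta^3=\binom c3.
\]
For $L=u\alpha+v\beta$, the bilinear form $(N,N')\mapsto LNN'$ has determinant
\[
(u+cv)\Bigl(\tbinom c2u+\tbinom c3v\Bigr)-\Bigl(cu+\tbinom c2v\Bigr)^2=-\frac{c(c+1)}{12}\bigl(6u^2+4(c-1)uv+c(c-1)v^2\bigr).
\]
The last quadratic form has discriminant $-8(c-1)(c+2)<0$. So the determinant is non-zero for every rational class $L\ne0$, which proves (2).

By \eqref{eq:chern}, the power sums of the Chern roots of $T_\Gamma$ are $p_k=4\alpha^k+(c+1)\beta^k-c(\alpha+\beta)^k$. Newton's identities and the numbers above give
\begin{align*}
\alpha\,(\mathrm c_1^2-\mathrm c_2)&=\tfrac12\,\alpha\,(p_1^2+p_2)=10-c(c+1),\\
\etop(\Gamma)&=\tfrac16\,(p_1^3-3p_1p_2+2p_3)=6-\tfrac13(c-1)(c-2)(2c+3).
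\end{align*}
The first number is non-zero. By (1) and Poincar\'e duality, $h^3(\Gamma)=6-\etop(\Gamma)$, which is positive. This proves (3).
\end{proof}

\end{document}
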